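\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Conjecture}
\newtheorem{df}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Col}{\mathit{Col}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{On exceptional collections on toric varieties with Picard number three: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Laso\'n and Micha\l ek constructed full, strongly exceptional collections of line bundles on a family of smooth, complete toric varieties with Picard number three. We give a short proof of their theorem, with the same varieties, line bundles and order. It rests on two short exact sequences and one lemma about Koszul complexes.
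\end{abstract}

\tableofcontents

\section{Introduction}

We work over an algebraically closed field $\mathbb K$ of characteristic zero, and we write $D^b(X)$ for the bounded derived category of coherent sheaves on a smooth, complete variety $X$. By a theorem of Bondal \cite{Bo}, a full, strongly exceptional collection describes this category in terms of modules over a finite dimensional algebra. For toric varieties the search for such collections was guided by the following conjecture \cite{Ki}.

\begin{con}[King]
Every smooth, complete toric variety carries line bundles that form a full, strongly exceptional collection.
\end{con}

This holds when the Picard number is at most two \cite{CM1}. However, Hille and Perling \cite{HP} found a surface for which it fails, and Efimov \cite{Ef} found Fano counterexamples with Picard number three. Positive results for two families with Picard number three were obtained in \cite{CM2} and \cite{DLM}. Laso\'n and Micha\l ek \cite[Section 4]{LM} then gave an explicit collection for a family that contains both. Our aim is to prove their theorem (Theorem \ref{main} below) in a simpler way.

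We know of two earlier proofs. The original one classifies acyclic line bundles by computing the homology of simplicial complexes, checks the differences of members of the collection case by case, and obtains fullness from twelve lemmas. The second proof, which is the closest to ours, is due to Hara \cite[Sections 4 and 5]{Ha}. It is part of his more general theorem on toric blow-ups with centres of codimension at most three. He starts from Beilinson's collection \cite{Be} and Orlov's decompositions for projective bundles and blow-ups \cite{Or}, computes $\Ext$ groups from torsion sheaves to line bundles by Serre duality, and mutates the torsion sheaves into line bundles. Strongness then needs a separate argument, which ends with the surjectivity of certain restriction maps. There is also a recent general existence theorem for tilting bundles on blow-ups \cite{Bak}, but it does not assert that the summands are line bundles.

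The proof below needs no simplicial homology, no theorems of Beilinson or Orlov, no duality and no mutations. The variety is a blow-up with exceptional divisor $E$, and we make two observations. First, the only delicate vanishing, the one for twists by $-E$, follows from the easy ones by a single short exact sequence. The argument does not depend on the order of the two bundles, so it gives all the higher $\Ext$ vanishings at once. Second, if one follows the twists of $\cO_X$ and $\cO_E(E)$ rather than those of $\cO_X$ and $\cO_X(E)$, the two halves of the collection can be treated independently and in the same way. Fullness then comes from one lemma.

Several ingredients are borrowed. The description as a blow-up is used in \cite{CM2,DLM,Ha}, and the two easy cases of Lemma \ref{acyclic} are as in \cite[Lemma 4.2]{Ha}. Generating all line bundles by Koszul complexes is the strategy of \cite{BHu} and \cite{LM}, and the last step of Proposition \ref{full} is the one taken in \cite{LM}. No result of these papers is assumed. We use only the standard facts listed in Section \ref{prelim}.

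\section{Preliminaries}\label{prelim}

\subsection{Exceptional collections}

A sheaf on $X$ is \emph{acyclic} if its cohomology vanishes in all positive degrees. For line bundles we have $\Ext^a(L,L')=H^a(X,L^\vee\otimes L')$ and $\Hom(L,L)=\mathbb K$, so the usual definition takes the following form.

\begin{df}
A finite, totally ordered set of line bundles is a {\bf strongly exceptional collection} if $L^\vee\otimes L'$ is acyclic for all its members $L,L'$, and $\Hom(L,L')=0$ whenever $L>L'$. It is {\bf full} if it generates $D^b(X)$ as a triangulated category.
\end{df}

Triangulated subcategories are taken to be full and closed under isomorphism. If such a subcategory contains all terms but one of a finite exact sequence of sheaves, then it contains the remaining term.

\subsection{Toric varieties}

Let $X$ be a smooth, complete toric variety, and let $D_w$ be the invariant prime divisor of a ray generator $w$. A set of these divisors has a common point exactly when the corresponding generators span a cone of the fan. The minimal sets of generators that do not span a cone are the \emph{primitive collections}. We need two more facts.

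\begin{itemize}
\item[(T1)] A line bundle with a nonzero section is isomorphic to $\cO(\sum a_wD_w)$ with all $a_w\geq0$. Indeed, its sections are spanned by characters \cite[Section 4.3]{CLS}.
\item[(T2)] Line bundles generate $D^b(X)$. Indeed, every coherent sheaf comes from a finitely generated graded module over the Cox ring \cite[Section 5.3]{CLS}. This is a polynomial ring, so by Hilbert's syzygy theorem the sheaf has a finite resolution by sums of line bundles.
\end{itemize}

\subsection{Projective bundles and blow-ups}

\begin{itemize}
\item[(P1)] Let $W$ be a vector bundle of rank $r+1$ and let $p$ be the projection of $\PP(W)=\Proj\Sym W$ to the base. Then $Rp_*\cO(i)=\Sym^iW$ for $i\geq0$, and $Rp_*\cO(i)=0$ for $-r\leq i<0$. In particular $\cO_{\PP^m}(j)$ is acyclic for $j\geq-m$. See \cite[Theorem III.5.1, Exercise III.8.4]{Hart}.

\item[(P2)] For $W=\bigoplus_{l=0}^r\cO_{\PP^m}(c_l)$ the variety $\PP(W)$ is toric, and its ray generators split into two primitive collections $\{v_0,\dots,v_m\}$ and $\{z_0,\dots,z_r\}$. The generators with positive indices form a basis of the lattice, and
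\begin{equation}\label{bundle}
z_0+\dots+z_r=0,\qquad v_0+\dots+v_m=c_0z_0+\dots+c_rz_r.
\end{equation}
The divisors of $v_l$ and $z_l$ have classes $p^*\cO_{\PP^m}(1)$ and $\cO(1)\otimes p^*\cO_{\PP^m}(-c_l)$ respectively. See \cite[Example 7.3.5]{CLS}.

\item[(B)] Let $\pi:X\to Y$ be the blow-up of a smooth variety along a smooth centre of codimension two. Then $R\pi_*\cO_X=\cO_Y$. (Locally over $Y$, the variety $X$ is a divisor of degree one in $Y\times\PP^1$, and one pushes forward $0\to\cO(-1)\to\cO\to\cO_X\to0$.) The exceptional divisor $E$ is a $\PP^1$-bundle over the centre, and $\cO_E(E)=\cO_E(-1)$ \cite[Theorem II.8.24]{Hart}. If $Y$ is toric and the centre is $D_t\cap D_u$, then the fan of $X$ is the star subdivision at $t+u$ \cite[Section 3.3]{CLS}.
\end{itemize}

\section{The method of generation}

The next lemma is the familiar argument by which $d$ consecutive line bundles on $\PP^{d-1}$ generate all the others. We state it for twists of an arbitrary sheaf.

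\begin{lem}\label{koszul}
Let $\cT\subset D^b(X)$ be a triangulated subcategory, $G$ a coherent sheaf, $\Lambda\subset\Pic X$ a subgroup and $\deg:\Lambda\to\ZZ$ a homomorphism. Let $A_1,\dots,A_d$ be effective divisors whose classes lie in $\Lambda$ and have degree one, and which have no common point on the support of $G$. Suppose that $G(D)\in\cT$ for all $D\in\Lambda$ with degree in a given interval of $d$ consecutive integers. Then $G(D)\in\cT$ for all $D\in\Lambda$.
\end{lem}

\begin{proof}
Near each point of the support of $G$ the equation of some $A_l$ is invertible, so the Koszul complex of $A_1,\dots,A_d$ is split exact there. Tensoring it with $G(D)$ therefore gives an exact sequence
$$0\to G(D-A_1-\dots-A_d)\to\dots\to\bigoplus_l G(D-A_l)\to G(D)\to0 .$$
Its terms are sums of twists of $G$ of degrees $\deg D-d,\dots,\deg D$ respectively. Each end term is a single twist, and by the choice of $D$ any twist can be placed at either end. So the interval can be extended by one in both directions, and we conclude by induction.
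\end{proof}

\section{Main theorem}

We first describe the varieties and the collection in convenient coordinates. Then we show that the collection is strongly exceptional, and finally that it is full.

\subsection{The setting}\label{setting}

Fix $n>r\geq1$ and nonnegative integers $b,c_2,\dots,c_r$, and put $m=n-r$. Let $X$ be the smooth, complete, $n$ dimensional toric variety with ray generators
$$X_0=\{v_1,\dots,v_m\},\ \ X_1=\{y\},\ \ X_2=\{z_1,\dots,z_r\},\ \ X_3=\{t\},\ \ X_4=\{u\},$$
primitive collections $X_i\cup X_{i+1}$ for $i\in\ZZ/5\ZZ$, and relations
\begin{align*}
v_1+\dots+v_m+y&=c_2z_2+\dots+c_rz_r+(b+1)t,\\
y+z_1+\dots+z_r&=u,\\
z_1+\dots+z_r+t&=0,\\
t+u&=y,\\
u+v_1+\dots+v_m&=c_2z_2+\dots+c_rz_r+bt.
\end{align*}
These are the varieties with $|X_1|=|X_3|=|X_4|=1$ in Batyrev's classification \cite[Theorem 6.6]{Bat}. They need not be Fano. We write $D_v$ for $D_{v_1}$.

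\begin{df}[{\cite[Section 4.1]{LM}}]\label{col}
The collection $\Col$ consists of the line bundles
$$L_{s,q}=\cO(-sD_t-sD_y+(q-bs-m)D_v)$$
for $0\leq s\leq r$, $0\leq q\leq m$, and
$$L'_{s,q}=\cO(-sD_t-(s-1)D_y+(q-bs-m)D_v)$$
for $1\leq s\leq r$, $0\leq q\leq m-1$. It is ordered first by decreasing $s$, then by increasing $q$, and finally by $L_{s,q}<L'_{s,q}$.
\end{df}

Put $v_0=u$, $z_0=t$, $c_0=b$ and $c_1=0$. The $n$ vectors of $X_0\cup X_2$ contain no primitive collection, so they form a basis of the lattice. The third and fifth relations are exactly \eqref{bundle}. By (P2), the ray generators other than $y$ are thus those of
$$p:Y=\PP(W)\to\PP^m,\qquad W=\bigoplus_{l=0}^r\cO_{\PP^m}(c_l).$$
Consider the star subdivision of the fan of $Y$ at $y=t+u$. A set of generators spans one of its cones if and only if it does not contain $\{t,u\}$ and, once $y$ is replaced by both $t$ and $u$, it spans a cone of $Y$. The minimal sets that fail this test are $\{t,u\}$, $X_0\cup\{u\}$, $X_0\cup\{y\}$, $X_2\cup\{t\}$ and $X_2\cup\{y\}$, that is, the primitive collections of $X$. Hence $X$ is the blow-up $\pi:X\to Y$ along the intersection of the divisors of $t$ and $u$, and $E=D_y$ is the exceptional divisor.

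Let $F$ and $H$ be the pull-backs to $X$ of the classes of $\cO_Y(1)$ and $\cO_{\PP^m}(1)$. Then $F,H,E$ is a basis of $\Pic X$, and we write $(i,j,k)$ for $iF+jH+kE$. The invariant divisors of $Y$ pull back to
$$V_0=D_u+E,\quad Z_0=D_t+E,\qquad V_l=D_{v_l},\quad Z_l=D_{z_l}\quad(l\geq1).$$
By (P2) we have
\begin{equation}\label{classes}
\begin{gathered}
V_l\sim(0,1,0),\qquad Z_l\sim(1,-c_l,0)\qquad(l\geq0),\\
D_y\sim(0,0,1),\qquad D_u\sim(0,1,-1),\qquad D_t\sim(1,-b,-1).
\end{gathered}
\end{equation}
It follows that $L_{s,q}=\cO(-s,q-m,0)$ and $L'_{s,q}=\cO(-s,q-m,1)$. Therefore
\begin{equation}\label{box}
\Col=\{\cO(i,j,k):\ k\in\{0,1\},\ -r\leq i\leq-k,\ -m\leq j\leq-k\},
\end{equation}
and the order is the lexicographic order of the triples $(i,j,k)$.

Both parts of the proof use the restriction sequence of $E$:
\begin{equation}\label{restriction}
0\to\cO(i,j,0)\to\cO(i,j,1)\to\cO(i,j,1)|_E\to0 .
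\end{equation}

\subsection{Acyclicity of differences}

\begin{lem}\label{acyclic}
For $i\geq-r$ and $j\geq-m$ the line bundles
$$\cO(i,j,0),\qquad\cO(i,j,1),\qquad\cO(i+1,j+1,-1)$$
are acyclic.
\end{lem}

\begin{proof}
By (B), (P1) and the projection formula, the derived push forward of $\cO(i,j,0)$ to $\PP^m$ is zero for $i<0$ and is $\Sym^iW\otimes\cO(j)$ for $i\geq0$. As all $c_l\geq0$, the latter is a sum of line bundles of degree at least $-m$. So $\cO(i,j,0)$ is acyclic.

On the $\PP^1$-bundle $E$, the last term of \eqref{restriction} is $\cO_E(-1)$ twisted by a line bundle from the base. By (P1) it has no cohomology. So $\cO(i,j,1)$ is acyclic.

The divisors $D_t$ and $D_u$ are disjoint, so their Koszul complex is exact. Twisted by $\cO(i+1,j+1,-1)$, it reads
$$0\to\cO(i,j+b,1)\to
\begin{matrix}\cO(i,j+b+1,0)\\ \oplus\\ \cO(i+1,j,0)\end{matrix}
\to\cO(i+1,j+1,-1)\to0 .$$
Since $b\geq0$, the first two terms are acyclic by the previous cases. Hence so is the third.
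\end{proof}

\begin{prop}\label{strong}
The collection $\Col$ is strongly exceptional.
\end{prop}

\begin{proof}
Let $L=\cO(i,j,k)$ and $L'=\cO(i',j',k')$ be in $\Col$. By \eqref{box},
$$i'-i\geq-r+k,\qquad j'-j\geq-m+k,\qquad k'-k\in\{-1,0,1\},$$
and $k'-k=-1$ only when $k=1$. So $L^\vee\otimes L'$ is acyclic by Lemma \ref{acyclic}. All the triples in \eqref{classes} are lexicographically positive, so by (T1) a nonzero map $L\to L'$ exists only if $L\leq L'$.
\end{proof}

\subsection{Generation of the derived category}

\begin{prop}\label{full}
The triangulated subcategory $\cT$ generated by $\Col$ is equal to $D^b(X)$.
\end{prop}

\begin{proof}
Put $G_0=\cO_X$ and $G_1=\cO_E(E)$, and let $k\in\{0,1\}$. Then
$$G_k(iF+jH)\in\cT\qquad\text{for }-r\leq i\leq-k,\quad-m\leq j\leq-k.$$
For $k=0$ this is \eqref{box}, and for $k=1$ it follows from \eqref{box} and \eqref{restriction}.

The divisors $V_0,\dots,V_m$ have no common point, since they come from a primitive collection of $Y$. As $E\subset V_0$, it follows that the $m+1-k$ divisors $V_k,\dots,V_m$ have no common point on the support of $G_k$. For the same reason, neither do the $r+1-k$ divisors $Z_k,\dots,Z_r$. We now use Lemma \ref{koszul} once for each coordinate.

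\begin{enumerate}
\item Fix $i$ with $-r\leq i\leq-k$. Take the sheaf $G_k(iF)$, the group $\ZZ H$ with the coefficient of $H$ as the degree, and the divisors $V_k,\dots,V_m$. We get $G_k(iF+jH)\in\cT$ for all $j$.

\item Take the sheaf $G_k$, the group $\ZZ F\oplus\ZZ H$ with the coefficient of $F$ as the degree, and the divisors $Z_k,\dots,Z_r$. We get $G_k(iF+jH)\in\cT$ for all $i,j$. This holds for both values of $k$, so by \eqref{restriction} all the bundles $\cO(i,j,0)$ and $\cO(i,j,1)$ lie in $\cT$.

\item Take the sheaf $\cO_X$, the group $\Pic X$ with minus the coefficient of $E$ as the degree, and the two disjoint divisors $D_t,D_u$. We get that $\cT$ contains every line bundle.
\end{enumerate}
By (T2), $\cT=D^b(X)$.
\end{proof}

Propositions \ref{strong} and \ref{full} together give the theorem.

\begin{thm}[Laso\'n--Micha\l ek]\label{main}
Let $X$ be a smooth, complete toric variety with Picard number three and five primitive collections, with $|X_1|=|X_3|=|X_4|=1$ and arbitrary nonnegative parameters $b,c_2,\dots,c_r$, as in Subsection \ref{setting}. Then the line bundles $L_{s,q}$ for $0\leq s\leq r$, $0\leq q\leq n-r$ and $L'_{s,q}$ for $1\leq s\leq r$, $0\leq q\leq n-r-1$, ordered as in Definition \ref{col}, form a full, strongly exceptional collection on $X$.\qed
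\end{thm}

\begin{rem}
The range $1\leq s\leq r$ for $L'_{s,q}$ is the one with which the collection is defined in \cite[Section 4.1]{LM}. In the arXiv version of that paper, the theorem that closes Section 4 has $0\leq s\leq r-1$ instead. This is a misprint. For instance, when $r=1$ the divisor $D_y+D_{z_1}$ is disconnected, so
$$\Ext^1(L'_{0,0},L_{1,0})=H^1(X,\cO(-D_y-D_{z_1}))\neq0,$$
and $L'_{0,0}$ cannot belong to the collection.
\end{rem}

\end{document}
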